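\documentclass[12pt]{memoir}

\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\varqed}{{\renewcommand{\qedsymbol}{\hbox{$\lrcorner$}}\qed}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[lemma]{Definition}
\newenvironment{definition}{\begin{Definition}}{\varqed\end{Definition}}

\newcommand{\df}{\emph}

\begin{document}

\title{A short construction of a universal pair\\ of sequence-set betting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\thispagestyle{empty}

\begin{abstract}
A sequence-set betting strategy repeatedly cuts the set of sequences still in play
into two clopen halves of equal measure and bets on one of them.
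Petrovi\'c \cite{Petrovic} proved that two computable strategies of this kind suffice
to win on all sequences that are not Martin-L\"of random.
We give a short, self-contained proof.
Every cut is made by sorting a finite list and dividing it in the middle.
The stakes are determined by how much of each half a level of a test could still cover.
No auxiliary strategy with unequal cuts is constructed or simulated.
\end{abstract}

\section{Introduction}

The idea that a random sequence should defeat every gambling system is due to
von Mises \cite{Mises}, and Ville \cite{Ville} expressed it in terms of martingales.
Martin-L\"of \cite{MartinLof} defined randomness by effective statistical tests instead,
and one may ask in which games a computable gambler is as powerful as these tests.
Betting on the bits in their natural order is too weak \cite{Schnorr}.
In the non-monotonic game of Muchnik, Semenov and Uspensky \cite{Muchnik} the gambler
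chooses the order. The question for that game was long open, and a recent preprint of
Liu and Meng \cite{LiuMeng} shows that it is too weak as well.
If bets on arbitrary clopen sets are allowed, then by a theorem of Merkle, Mihailovi\'c
and Slaman \cite{MMS} one computable strategy wins on all nonrandom sequences.

Petrovi\'c's sequence-set game \cite{Petrovic} lies between the last two.
The gambler may bet on any clopen set, provided that it has probability exactly
\( \frac12 \) given the earlier outcomes.
As he observed, one computable strategy is then not enough.
Following at each bet an outcome that brings no gain produces a Martin-L\"of test,
and by compactness some sequence fails that test.
His theorem says that two strategies are enough.

The proof in \cite{Petrovic} first builds, by a joint recursion, two strategies
whose cuts may be unequal but whose sets shrink to measure zero
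(Lemmas 3.1 and 3.2 there).
It then simulates each of them by a strategy with equal cuts (Lemma 3.3 there).
Shen found a shorter way to do the first part, reported in the introduction of
\cite{PetrovicOpen}.
By van Lambalgen's theorem \cite{Lambalgen}, in a nonrandom sequence either the odd bits
are nonrandom, or the even bits are nonrandom relative to the odd ones.
So one can run the strategy of \cite{MMS}, with an oracle where needed, on one set of
positions while reading the other.
The cuts are still unequal, and the simulation is still required.
Shen's argument followed by that simulation is the simplest earlier proof known to us.
(The theorem is also the subject of the journal article \cite{PetrovicJournal}, whose text
we have not seen. Our comparisons are with \cite{Petrovic,PetrovicOpen}.)

We keep only van Lambalgen's decomposition, and prove the few lines of it that we need.
It reduces the problem to tests whose levels, drawn in a square with the even and the odd
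bits as coordinates, are small in every row.
For such a test we define the equal cuts directly, which removes both the oracle strategy
and the simulation.
The new ingredient is the \df{reach} of a set: the largest measure that a level of the test
could still come to occupy in it.
Since the level is constrained in each row separately, reach is almost additive when
a set is cut along a row.
A gambler who can afford the worst case before such a cut can therefore afford it
on both halves.

\section{Definitions and main theorem}

Let \( \Omega \) be the set of infinite binary sequences and \( \lambda \) the uniform
measure on it.
In computations, a clopen set is given by a finite list of prefixes.

\begin{definition}[Sequence-set betting strategy]
A \df{sequence-set betting strategy} \( S \) consists of partitions
\( S_0,S_1,\dots \) of \( \Omega \), each refining the previous one, and a function
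\( \mu \).
The members of \( S_i \), called the \df{cells of depth} \( i \), are clopen sets of measure
\( 2^{-i} \).
Thus each cell \( A \) is the union of two cells \( A_0,A_1 \) of the next depth.
The function \( \mu \) gives each cell a nonnegative \df{mass}, with
\[
  \mu(\Omega)=1,\qquad \mu(A)=\mu(A_0)+\mu(A_1).
\]
The \df{capital} of \( A \) is \( c(A)=\mu(A)/\lambda(A) \).
A sequence \df{fails} \( S \) if the cells that contain it have unbounded capital.
The strategy is \df{computable} if the cells of depth \( i \) and their masses can be
computed from \( i \).
\end{definition}

\begin{definition}[Martin-L\"of test]
A \df{Martin-L\"of test} \( M \) is a sequence \( M_1\supseteq M_2\supseteq\dots \) of
uniformly computably enumerable open sets with \( \lambda(M_n)\le 2^{-n} \).
A sequence \df{fails} \( M \) if it lies in every level \( M_n \).
We write \( M_{n,i} \) for the clopen set enumerated into \( M_n \) in the first \( i \) steps.
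\end{definition}

\begin{definition}[Rows, strips and squares]
We identify a sequence with the pair \( (x,y) \) of its subsequences at even and at odd
positions, so that \( \lambda \) is the product of two uniform measures.
The \df{transposition} is the map \( \tau(x,y)=(y,x) \).
A \df{row} is obtained by fixing \( y \), and the measure of a set \( W \) in that row is
\[
  \lambda_y(W)=\lambda\{x:(x,y)\in W\}.
\]
An \( m \)-\df{strip} is obtained by fixing the first \( m \) bits of \( y \), and an
\( m \)-\df{square} by fixing the first \( m \) bits of both \( x \) and \( y \).
The \( m \)-strips have measure \( 2^{-m} \), and we order them lexicographically.
A clopen set is a union of \( m \)-squares for all large \( m \).
\end{definition}

\begin{definition}[Thin test]
An open set \( W \) is \( \epsilon \)-\df{thin} if \( \lambda_y(W)\le\epsilon \) for
every \( y \).
A Martin-L\"of test \( V \) is \df{thin} if each \( V_n \) is \( 2^{-n} \)-thin.
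\end{definition}

\begin{theorem}[Petrovi\'c]\label{mainThm}
From any Martin-L\"of test \( M \) one can compute sequence-set betting strategies
\( S^0 \) and \( S^1 \) such that each sequence failing \( M \) fails \( S^0 \) or \( S^1 \).
\end{theorem}

Taking a universal test \cite{MartinLof} for \( M \) gives a computable pair that wins on
every sequence that is not Martin-L\"of random.

\section{Proof}

For the first two lemmas, fix a thin test \( V \).
The \df{reach} of level \( n \) in a clopen set \( A \) at step \( i \) is
\[
  r_{n,i}(A)=\max\{\lambda(A\cap W):
     W\supseteq V_{n,i}\text{ is clopen and }2^{-n}\text{-thin}\}.
\]
The maximum exists and is a rational number that we can compute.
Indeed, take \( m\ge n \) such that \( A \) and \( V_{n,i} \) are unions of \( m \)-squares.
Start with \( W=V_{n,i} \), and in each strip add squares of \( A \) until none is left or
\( W \) has \( 2^{m-n} \) squares in that strip.
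This maximizes \( \lambda_y(A\cap W) \) in every row.
Directly from the definition,
\begin{equation}\label{eq:reach}
  \lambda(A\cap V_{n,i})\le r_{n,i}(A)\le 2^{-n},
  \qquad r_{n,i+1}(A)\le r_{n,i}(A).
\end{equation}

\begin{lemma}\label{lem:cut}
Given \( n,i \), a nonempty clopen set \( A \) with
\( \lambda(A\cap V_{n,i})\le\frac12\lambda(A) \), and a rational \( \delta>0 \),
we can compute a partition of \( A \) into clopen sets \( A_0,A_1 \) of equal measure
such that \( A\cap V_{n,i}\subseteq A_0 \) and
\[
  r_{n,i}(A_0)+r_{n,i}(A_1)\le r_{n,i}(A)+\delta.
\]
\end{lemma}

\begin{proof}
Take \( m \) so large that \( 2^{-m}\le\delta \), the set \( V_{n,i} \) is a union of
\( m \)-squares, and \( A \) is a union of an even number of them.
List the squares of \( A \), first those in \( V_{n,i} \) and then the others in the order of
their strips.
Let \( A_0 \) be the union of the first half of the list and \( A_1 \) the union of the second.
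The hypothesis gives \( A\cap V_{n,i}\subseteq A_0 \).
Let \( T \) be the strip containing the first square of \( A_1 \).
Then \( A_0\setminus V_{n,i} \) meets no strip after \( T \), and \( A_1 \) meets no strip
before \( T \).

For \( j=0,1 \), let \( W_j \) attain the maximum in \( r_{n,i}(A_j) \).
Let \( W \) agree with \( W_0 \) on the strips up to and including \( T \), and with \( W_1 \)
on the later ones.
Then \( W \) is clopen.
It is \( 2^{-n} \)-thin and contains \( V_{n,i} \), because both properties are checked row by
row.
Also \( A_0\cap W_0\subseteq W \) and \( A_1\cap W_1\subseteq W\cup T \), so
\[
  \lambda(A_0\cap W_0)+\lambda(A_1\cap W_1)
  \le\lambda(A\cap W)+\lambda(T)\le r_{n,i}(A)+\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strategy}
From a thin test \( V \) we can compute a sequence-set betting strategy \( S \) such that
each sequence failing \( V \) fails \( S \).
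\end{lemma}

\begin{proof}
Each cell \( A \) of depth \( i \) will receive a rational mass and an integer \( n\ge1 \),
its \df{target}, such that
\begin{align}
  n\,r_{n,i}(A)&<\mu(A),\label{eq:afford}\\
  \lambda(A\cap V_{n,i})&\le\tfrac12\lambda(A).\label{eq:room}
\end{align}
Both conditions are decidable.
If \( \mu(A)>0 \), then by~\eqref{eq:reach} both hold for all large \( n \).
So we can begin by giving \( \Omega \) mass \( 1 \) and the least target that satisfies them.

Let \( A \) be a cell of depth \( i \) with target \( n \).
By~\eqref{eq:room} we can cut it as in Lemma~\ref{lem:cut}, and by~\eqref{eq:afford} we can
choose \( \delta \) so small that
\[
  d=\mu(A)-n\,r_{n,i}(A_0)-n\,r_{n,i}(A_1)>0.
\]
For \( j=0,1 \) put \( \mu(A_j)=n\,r_{n,i}(A_j)+d/2 \).
These masses are positive and add up to \( \mu(A) \).
The target of \( A_j \) is the least \( n'\ge n \) that satisfies~\eqref{eq:afford}
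and~\eqref{eq:room} for \( A_j \) at depth \( i+1 \).
This completes the construction.

Since reach does not increase with \( i \), the old target \( n \) still
satisfies~\eqref{eq:afford} for \( A_j \) at depth \( i+1 \).
So the target rises only if~\eqref{eq:room} fails there for \( n \), and in that case
\begin{equation}\label{eq:win}
  c(A_j)>\frac{n\,r_{n,i+1}(A_j)}{\lambda(A_j)}
  \ge\frac{n\,\lambda(A_j\cap V_{n,i+1})}{\lambda(A_j)}>\frac n2.
\end{equation}

Let \( \alpha \) fail \( V \), and let \( C_i \) be the cell of depth \( i \) containing it.
By~\eqref{eq:win}, it is enough to show that the target rises infinitely often along
\( C_0,C_1,\dots \).
Suppose instead that it equals \( n \) from depth \( k \) on, and increase \( k \) so that
\( \alpha\in V_{n,k} \).
The clopen set \( B=C_k\cap V_{n,k} \) contains \( \alpha \), so \( \lambda(B)>0 \).
If \( i\ge k \) and \( B\subseteq C_i \), then \( B\subseteq C_i\cap V_{n,i} \), so the cut of
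\( C_i \) puts all of \( B \) into one half.
That half contains \( \alpha \), so it is \( C_{i+1} \).
Hence \( B\subseteq C_i \) for all \( i\ge k \), which contradicts \( \lambda(C_i)=2^{-i} \).
\end{proof}

The last lemma is the usual argument for one direction of van Lambalgen's theorem
\cite{Lambalgen}.

\begin{lemma}\label{lem:thin}
From a Martin-L\"of test \( M \) we can compute thin tests \( V^0,V^1 \) such that whenever
\( \alpha \) fails \( M \), either \( \alpha \) fails \( V^0 \) or \( \tau(\alpha) \) fails
\( V^1 \).
\end{lemma}

\begin{proof}
Let \( H_{k,i} \) be the union of the rows in which \( M_{2k,i} \) has measure greater than
\( 2^{-k} \).
It is a clopen set computable from \( k \) and \( i \).
The open sets
\[
  L_k=\bigcup_i\,(M_{2k,i}\setminus H_{k,i}),\qquad H_k=\bigcup_i H_{k,i}
\]
are therefore uniformly computably enumerable, and \( M_{2k}\subseteq L_k\cup H_k \).

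In each row, \( L_k \) is the union of those \( M_{2k,i} \) that have measure at most
\( 2^{-k} \) in that row.
These sets are nested, so \( L_k \) is \( 2^{-k} \)-thin.
Next, \( 2^{-k}\lambda(H_k)\le\lambda(M_{2k})\le2^{-2k} \).
As \( H_k \) is a union of rows, \( \tau(H_k) \) has measure \( \lambda(H_k)\le2^{-k} \) in
every row.
Consequently
\[
  V^0_n=\bigcup_{k>n}L_k,\qquad V^1_n=\bigcup_{k>n}\tau(H_k)
\]
define thin tests.
If \( \alpha \) fails \( M \), it lies in \( L_k \) for infinitely many \( k \) or in \( H_k \)
for infinitely many \( k \).
In the first case \( \alpha \) fails \( V^0 \), and in the second \( \tau(\alpha) \) fails
\( V^1 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Apply Lemma~\ref{lem:strategy} to the two tests of Lemma~\ref{lem:thin}.
Let \( S^0 \) be the strategy for \( V^0 \).
Obtain \( S^1 \) from the strategy for \( V^1 \) by transposing every cell and keeping its mass.
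Since \( \tau \) computably permutes the \( m \)-squares for each \( m \), this is again a
computable sequence-set betting strategy, and \( \alpha \) fails it whenever \( \tau(\alpha) \)
fails \( V^1 \).
So each sequence failing \( M \) fails \( S^0 \) or \( S^1 \).
\end{proof}

\section*{Acknowledgements}

The use of van Lambalgen's theorem for this problem is Shen's (see \cite{PetrovicOpen}),
and a division into light and heavy rows already underlies Lemma 3.1 of \cite{Petrovic}.
Two devices are adapted from Lemma 3.3 of \cite{Petrovic}: keeping the valuable part of a
cell within one half, and using the slack in a strict inequality to pay twice for a small
piece at the cut.
Passing to a deeper level of the test after each gain is standard, and is also done in
\cite{Petrovic}.

\end{document}
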